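\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ass}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\bK}{\bar K}
\newcommand{\bD}{\bar D}
\newcommand{\Rm}{\overline{\mathrm{Rm}}}
\newcommand{\Ric}{\overline{\mathrm{Ric}}}

\begin{document}

\title{Inverse curvature flows in Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E10, 53C20, 35K55}
\keywords{inverse curvature flows, Cartan--Hadamard manifolds, convex hypersurfaces}

\begin{abstract}
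We study the expansion of closed strictly convex hypersurfaces with speed $F^{-p}$ in Cartan--Hadamard manifolds, assuming no symmetry and no asymptotic model. For every $p>0$ and every concave curvature function vanishing on the boundary of the positive cone, in particular for every negative power of the Gauss curvature, no singularity forms in a compact region. In pinched negative curvature and bounded geometry we prove estimates of all orders, uniformly in time, and we show that any two flows become exponentially close, up to a time shift given by a H\"older function on the ideal boundary. The principal curvatures converge to a common constant if and only if the ambient curvature does. The same results hold for the inverse mean curvature flow under an explicit pinching condition that does not depend on the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

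This paper is about the expanding flows
\begin{equation}\label{flow}
\dot x=F^{-p}\nu,\qquad p>0,
\end{equation}
of closed convex hypersurfaces in a Cartan--Hadamard manifold $N^{n+1}$. Here $\nu$ is the outward normal and $F$ is a function of the principal curvatures. Up to a constant factor, the inverse mean curvature flow (IMCF) and the inverse Gauss curvature flow are of this form. Our hypotheses are listed in Assumptions \ref{assF}--\ref{assC}.

The theory of such flows started in Euclidean space with Gerhardt \cite{Ge90} and Urbas \cite{Ur}; see \cite{Ge14} for $p\neq1$, and \cite{Ge11,Sc15} for hyperbolic space. Brendle, Hung and Wang \cite{BHW} treated the IMCF in the anti-de Sitter--Schwarzschild manifold. Scheuer \cite{Sc17} then proved long time existence of the IMCF in all warped cylinders $dr^2+\vartheta^2(r)\sigma$ with $\vartheta'>0$ and $\vartheta''\geq0$, and asymptotic umbilicity under further conditions on $\vartheta$. That paper asks how general the ambient space may be, and it singles out speeds of higher homogeneity, such as the Gauss curvature, as a remaining difficulty. Other fibres and other speeds were considered by Zhou \cite{Zh} and by Scheuer \cite{Sc19}. Outside the class of warped products there are results in rank one symmetric spaces, by Koike and Sakai \cite{KS} and Pipoli \cite{Pi}, and for nearly round data in asymptotically hyperbolic manifolds, for example by Neves \cite{Ne}.

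All of these results rest on a rotationally symmetric, warped or homogeneous model. The model supplies explicit solutions, which serve as barriers and describe the asymptotics, and usually a conformal vector field, whose support function controls the speed. For contracting flows no model is needed, see Huisken \cite{Hu} and Andrews \cite{An94}, and such flows have led to geometric inequalities in general Cartan--Hadamard manifolds \cite{GS,Ho}. For expanding flows the weak IMCF of Huisken and Ilmanen \cite{HI} is available in great generality \cite{Xu}, but we know of no theory of smooth solutions without a model. We give one here for convex hypersurfaces.

Let $n\geq2$ and let $\Gamma_+\subset\R^n$ be the open positive cone.

\begin{ass}\label{assF}
The function $F\in C^\infty(\Gamma_+)\cap C^0(\bar\Gamma_+)$ is symmetric, concave and homogeneous of degree one, with $\partial F/\partial\ka_i>0$ and $F(1,\dots,1)=1$. Furthermore $F=0$ on $\partial\Gamma_+$.
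\end{ass}

If $H_k$ denotes the normalized $k$-th elementary symmetric polynomial, then $H_n^{1/n}$, $(H_n/H_k)^{1/(n-k)}$ and $H_1^{1-\delta}H_n^{\delta/n}$, $0<\delta\leq 1$, are examples. The function $H_1=H/n$ has all these properties except the last one.

Our first assumption on the ambient space is enough for existence.

\begin{ass}\label{assA}
The manifold $(N^{n+1},\bar g)$ is smooth, complete and simply connected, and its sectional curvature satisfies $\bK\leq0$.
\end{ass}

The second one gives the long time behavior.

\begin{ass}\label{assB}
Assumption \ref{assA} holds, $-b^2\leq\bK\leq-1$ for some $b\geq1$, and each covariant derivative of the curvature tensor $\Rm$ is bounded.
\end{ass}

There is no restriction on $b$. After scaling, this covers the universal cover of every closed negatively curved manifold, and every homogeneous manifold of negative curvature. For the IMCF we need a quantitative version.

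\begin{ass}\label{assC}
Assumption \ref{assB} holds with $b^2=\frac54$, and
\[
|\bD\Rm(X_1,\dots,X_5)|\leq\tfrac1{40}\quad\text{for all unit vectors }X_1,\dots,X_5.
\]
\end{ass}

Let $M_0=\partial\Om_0$ be a smooth closed strictly convex hypersurface, fix $o\in\Om_0$ and put $r=d(o,\cdot)$. We write $M_t=\partial\Om_t$ for the flow hypersurfaces, $g$ and $h$ for their first and second fundamental forms, and $\ka_1\leq\dots\leq\ka_n$ for their principal curvatures. The \emph{arrival time} $u$ is defined by $u=t$ on $M_t$ and $u=0$ on $\Om_0$.

\begin{thm}\label{main}
In (i)--(iii) let $F$ satisfy Assumption \ref{assF} and let $p>0$.

(i) Under Assumption \ref{assA}, the flow \eqref{flow} has a unique maximal smooth strictly convex solution, defined on $[0,T^*)$, and $\max_{M_t}r\to\infty$ as $t\to T^*$. If $p\leq1$, or if $\sup\bK<0$, then $T^*=\infty$ and the $M_t$ foliate $N\setminus\Om_0$.

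(ii) Under Assumption \ref{assB} there are positive constants $c,c_m$, independent of $t$, such that
\begin{equation}\label{main1}
c^{-1}\leq\ka_i\leq c,\qquad |D^mh|\leq c_m\qquad\forall m\geq1.
\end{equation}
If $\tilde u$ is the arrival time of a second strictly convex solution of \eqref{flow}, then for some $\gamma>0$ we have, outside a compact set,
\begin{equation}\label{main2}
|\bD^m(\tilde u-u)|\leq c_me^{-\gamma r}\qquad\forall m\geq1,
\end{equation}
and $\tilde u-u$ extends continuously to $N\cup\partial_\infty N$, with H\"older continuous boundary values.

(iii) Under Assumption \ref{assB} let $a>0$. Then $|h-ag|\to0$ uniformly as $t\to\infty$ if and only if $\bK\to-a^2$ uniformly as $r\to\infty$.

(iv) Under Assumption \ref{assC}, the IMCF exists smoothly for all times for every $M_0$ with $\ka_1>\frac12$, and this inequality is preserved. The conclusions of (ii) and (iii) hold for these solutions.
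\end{thm}

\begin{rem}
(a) In flat space and for $p>1$ spheres reach infinity in finite time, so $T^*<\infty$ does occur in (i).

(b) In a warped product one compares a solution with the flow of slices. Estimate \eqref{main2} is the form that this comparison takes when there are no slices: the normals and the second fundamental forms of any two flows become exponentially close. In a rank one symmetric space we may let $\tilde u$ be the flow of geodesic spheres, so every convex solution becomes asymptotic to these spheres, for all $p>0$. The boundary values of $\tilde u-u$ need not be constant, already in hyperbolic space \cite{HW}.

(c) No rate of convergence of $\bK$ is required in (iii). On the universal cover of a closed negatively curved manifold, (iii) says that $h-ag\to0$ happens only in constant curvature.

(d) The condition $\ka_1>\frac12$ in (iv) holds for all geodesic spheres. For the IMCF our result is weaker than for the other speeds, since we need both this condition and Assumption \ref{assC}. We prove nothing about initial hypersurfaces that are only mean convex.
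\end{rem}

The proof has three parts. First we bound the curvature \emph{before} bounding the speed, by an estimate of Pogorelov type. It applies wherever the flow protrudes from a fixed convex set, and its constant does not depend on the elapsed time. The use of convex ambient functions is familiar from Gerhardt's work \cite{Ge06}, and the third order terms are treated in the manner of Sheng, Urbas and Wang \cite{SUW}.

Second, this estimate becomes uniform only if the leaves have no thin spikes at which the flow stalls. We exclude them by an induction on time, which combines the local estimate with the theory of convex hulls in pinched negative curvature due to Anderson \cite{And} and Bowditch \cite{Bo}. This step replaces the gradient estimate of the warped product theory.

Third, the difference of two arrival times satisfies a linear parabolic equation on leaves whose metrics expand exponentially. We show that its local oscillation decays, by adapting the weighted norm which Hairer and Mattingly \cite{HM} use to prove Harris' ergodic theorem.

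\section{Setting, notation and general facts}

Ambient quantities carry a bar. Covariant derivatives on $M_t$ are denoted by $D$ or by indices after a semicolon. We use the outward normal, so that geodesic spheres have $h>0$. The letter $c$ denotes positive constants which may change from line to line. A closed connected strictly convex hypersurface in $N$ is embedded and bounds a convex body \cite{Al}. Hence the sets $\Om_t$ are convex and increasing.

\subsection*{Curvature functions}
In Sections 2--4, $F$ either satisfies Assumption \ref{assF} or equals $H/n$ with $p=1$; the latter is the IMCF up to a constant rescaling of time. In an orthonormal frame $(e_k)$ which diagonalizes $h$ we have $F^{kl}=f_k\delta^{kl}$, where $f_k=\partial F/\partial\ka_k$. On $\Gamma_+$,
\begin{equation}\label{F1}
\ka_1\leq F=\sum_kf_k\ka_k\leq\ka_n,\qquad \sum_kf_k\geq1,\qquad f_1\geq\dots\geq f_n.
\end{equation}
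In particular
\begin{equation}\label{F2}
\sum_kf_k\ka_k^2\leq F\ka_n,\qquad f_n\leq \frac F{\ka_n}.
\end{equation}
The formula for the second derivatives of $F$, see \cite[Section 2.1]{Ge06}, together with concavity and $\ka_n-\ka_k\leq\ka_n$, gives for symmetric $(\eta_{kl})$
\begin{equation}\label{F3}
F^{kl,rs}\eta_{kl}\eta_{rs}\leq-\frac2{\ka_n}\sum_k(f_k-f_n)\eta_{kn}^2.
\end{equation}

\subsection*{Convex sets}
The distance from a convex set need not be smooth, so we work with support functions.

\begin{lemma}\label{support}
Let $\bK\leq-1$, let $Q\subset N$ be closed and convex, and let $y\notin Q$. Near $y$ there is a smooth function $\tilde\zeta\leq d(\cdot,Q)$, with equality at $y$, such that at this point
\[
|\bD\tilde\zeta|=1,\qquad\bD^2\tilde\zeta\geq\tanh\tilde\zeta\,(\bar g-d\tilde\zeta\otimes d\tilde\zeta).
\]
\end{lemma}

\begin{proof}
Let $q\in Q$ be the point nearest to $y$ and $e\in T_qN$ the direction of $y$. Then $Q\subset\exp_q\{\langle\cdot,e\rangle\leq0\}$, so the hypersurface $\Pi=\exp_q(e^\perp)$ separates $Q$ from a neighborhood of $y$. By the law of cosines $q$ is the unique point of $\Pi$ nearest to $y$. The second fundamental form of $\Pi$ vanishes at $q$, so there are no focal points along $[q,y]$. Thus $\tilde\zeta=d(\cdot,\Pi)$ is smooth near $y$, and Riccati comparison gives the bound on its Hessian.
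\end{proof}

If $\bK\leq-1$, each side of a geodesic triangle lies within distance $1$ of the other two. Hence, if $o\in Y\subset N$ and $J=\bigcup_{y\in Y}[o,y]$, every segment with endpoints in $J$ lies within distance $1$ of $J$. For such sets, Bowditch's theorem on convex hulls of quasiconvex sets \cite[Proposition 2.5.4]{Bo} says the following.

\begin{prop}\label{hull}
Let $-b^2\leq\bK\leq-1$. There is $\sigma>0$, independent of $Y$, such that the closed convex hull of $Y$ lies within distance $\sigma$ of $J$.
\end{prop}

\subsection*{Evolution equations}
Short time existence and uniqueness are standard \cite[Section 2.5]{Ge06}. Put
\[
\Phi=F^{-p},\qquad\Theta=pF^{-p-1}=\frac{p\Phi}F,\qquad\Lc=\frac d{dt}-\Theta F^{kl}D_kD_l.
\]
The following equations are those of \cite[Sections 2.3 and 2.4]{Ge06}, written in a frame which diagonalizes $h$. We have
\begin{gather}
\dot g_{ij}=2\Phi h_{ij},\qquad\dot h^j_i=-\Phi_{;i}{}^j-\Phi h^k_ih^j_k-\Phi\bar R^j_i,\label{evg}\\
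\Lc\Phi=\Theta\Phi\sum_kf_k\big(\ka_k^2+\bK(e_k,\nu)\big),\label{evPhi}
\end{gather}
where $(\bar R^j_i)$ is the Jacobi operator of $\nu$, with diagonal entries $\bK(e_i,\nu)$. For a smooth function $\psi$ on $N$,
\begin{equation}\label{evpsi}
\Lc\psi=(1+p)\Phi\langle\bD\psi,\nu\rangle-\Theta\sum_kf_k\bD^2\psi(e_k,e_k).
\end{equation}
Finally, for fixed $m$,
\begin{equation}\label{evh}
\begin{split}
\Lc h^m_m={}&\Theta\Big(F^{kl,rs}h_{kl;m}h_{rs;m}-\frac{1+p}FF_{;m}^2\Big)\\
&+\Theta\ka_m\sum_kf_k\big(\ka_k^2+\bK(e_k,\nu)\big)-(1+p)\Phi\big(\ka_m^2+\bK(e_m,\nu)\big)\\
&+2\Theta\sum_{k\neq m}f_k\bK(e_k,e_m)(\ka_k-\ka_m)+\Theta\sum_kf_kE_{km},
\end{split}
\end{equation}
where each $E_{km}$ is a sum of two components of $\bD\Rm$ in the frame $(\nu,e_1,\dots,e_n)$.

\section{Long time existence}

\subsection*{Barriers}

\begin{lemma}\label{barriers}
Consider a strictly convex solution of \eqref{flow}.

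(i) Under Assumption \ref{assA}, $\rho=\max_{M_t}r$ satisfies $\dot\rho\leq\rho^p$ for almost every $t$, and $\dot\rho\leq a^{-p}$ if $\bK\leq-a^2<0$. If $T^*=\infty$, then $\min_{M_t}r\to\infty$.

(ii) Under Assumption \ref{assB}, put $c_1=(\tanh1)^{-p}$ and $c_2=(b\coth b)^p$. For $s\leq t$,
\begin{gather}
d(y,\Om_s)\leq1+c_1(t-s)\qquad\forall y\in\bar\Om_t,\label{outer}\\
B_1(q)\subset\Om_s\ \Longrightarrow\ B_{1+(t-s)/c_2}(q)\subset\Om_t.\label{inner}
\end{gather}
Moreover, for $0<\varepsilon<1$ there is $c(\varepsilon)$ such that $B_\varepsilon(q)\subset\Om_s$ implies $B_1(q)\subset\Om_{s+c(\varepsilon)}$, provided the flow exists up to that time.
\end{lemma}

\begin{proof}
At a maximum of $r$ on $M_t$, Hessian comparison gives $F\geq1/r$, and $F\geq a$ if $\bK\leq-a^2$. At a minimum, $F$ is at most the largest eigenvalue of $\bD^2r$, which is bounded on compact subsets of $N\setminus\{o\}$. This proves (i).

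The convex function $d(\cdot,\Om_s)$ attains its maximum $\mu(t)$ over $\bar\Om_t$ on $M_t$. At that point Lemma \ref{support} gives $F\geq\tanh\mu$. Hence $\dot\mu\leq c_1$ almost everywhere on $\{\mu\geq1\}$, which is \eqref{outer}. At a point of $M_t$ nearest to $q$, at distance $\rho$, we have $F\leq b\coth(b\rho)$. So $\dot\rho\geq(b\coth(b\rho))^{-p}$, and the remaining claims follow.
\end{proof}

\subsection*{Curvature and speed estimates}
The next lemma needs no bound on the speed, and its constants do not depend on $T$. Both facts will be used.

\begin{lemma}\label{pogorelov}
Consider a strictly convex solution on $[0,T]$. Let $\zeta\geq0$ be continuous on $N$ and let $L\geq1$. Suppose that at each point $y\in\bigcup_{t\leq T}M_t$ with $\zeta(y)>0$ we have $\zeta\leq L$ and $|\Rm|+|\bD\Rm|\leq L$, and that there is a smooth function $\tilde\zeta\leq\zeta$ near $y$, with equality at $y$, such that at this point
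\begin{equation}\label{zeta}
|\bD\tilde\zeta|\leq L,\qquad\bD^2\tilde\zeta+\zeta^{-1}d\tilde\zeta\otimes d\tilde\zeta\geq L^{-1}\zeta\,\bar g.
\end{equation}
Then
\[
\zeta^\Lambda\ka_n\leq c\quad\text{on }[0,T]\times M,
\]
where $\Lambda=\Lambda(n,p,L)$ and $c=c(n,p,L,\max_{M_0}\ka_n)$.
\end{lemma}

\begin{proof}
Let $\Lambda\geq4$ be chosen below. We may assume that $\zeta^\Lambda\ka_n$ attains a positive maximum at a point with $t>0$ and $\ka:=\ka_n\geq1$. We replace $\zeta$ by its support function and, as usual, $\ka_n$ by $h^n_n$. Then $w=\log h^n_n+\Lambda\log\zeta$ has a local maximum, and there
\[
z_k:=\frac{h_{nn;k}}\ka=-\Lambda\frac{\zeta_{;k}}\zeta.
\]
In this proof $c_0$ denotes constants depending only on $n$, $p$ and $L$.

By the Codazzi equation $|h_{kn;n}-h_{nn;k}|\leq c_0$, so $h_{kn;n}^2\geq\frac34\ka^2z_k^2-c_0$. Hence \eqref{F3} gives
\[
\ka^{-1}F^{kl,rs}h_{kl;n}h_{rs;n}\leq-\frac32\sum_k(f_k-f_n)z_k^2+c_0\sum_kf_k.
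\]
By \eqref{F2},
\[
\Theta\sum_kf_k\ka_k^2-(1+p)\Phi\ka\leq p\Phi\ka-(1+p)\Phi\ka=-\Phi\ka.
\]
After division by $\ka$, the terms of \eqref{evh} which contain the ambient curvature are at most $c_0\Theta\sum f_k$; here we use $\Phi/\ka\leq\Theta/p$ and $\sum f_k\geq1$. Therefore
\begin{equation}\label{pog1}
\Lc\log h^n_n\leq-\Phi\ka+c_0\Theta\sum_kf_k+\Theta\sum_k\Big(\frac32f_n-\frac12f_k\Big)z_k^2.
\end{equation}
From \eqref{evpsi} and \eqref{zeta},
\begin{equation}\label{pog2}
\Lambda\,\Lc\log\zeta\leq(1+p)\Lambda L\frac\Phi\zeta-\frac\Lambda L\Theta\sum_kf_k+\frac2\Lambda\Theta\sum_kf_kz_k^2.
\end{equation}
Choose $\Lambda=\max(4,c_0L)$ and add \eqref{pog1} and \eqref{pog2}. The terms $\sum f_k$ and $\sum f_kz_k^2$ have nonpositive coefficients and can be dropped. Since $\Theta f_n\leq p\Phi/\ka$ and $\sum z_k^2\leq\Lambda^2L^2\zeta^{-2}$, we obtain
\[
0\leq\Lc w\leq\frac\Phi\zeta\Big(-\ka\zeta+(1+p)\Lambda L+\frac{3p\Lambda^2L^2}{2\ka\zeta}\Big).
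\]
So $\ka\zeta$ is bounded in terms of $n,p,L$ at the maximum point, and so is $\zeta^\Lambda\ka\leq L^{\Lambda-1}\ka\zeta$.
\end{proof}

We shall use two choices of $\zeta$. Under Assumption \ref{assA}, the function $\zeta=1+r^2/2$ has $\bD^2\zeta\geq\bar g$ and is admissible on every ball. Under Assumption \ref{assB}, the function $\zeta=d(\cdot,Q)$ is admissible for every closed convex set $Q$, by Lemma \ref{support}. In this case $L$ depends only on $N$ and on an upper bound for $\zeta$ along the flow.

\begin{lemma}\label{speed}
Under Assumption \ref{assA}, let a strictly convex solution stay in $B_R(o)$. Then $\ka_n\leq c$ and $F\geq c^{-1}$, where $c$ depends on $N$, $M_0$, $F$, $p$ and $R$.
\end{lemma}

\begin{proof}
The first bound is Lemma \ref{pogorelov} with $\zeta=1+r^2/2$. For the second, consider $\log\Phi+\lambda r^2/2$ with $\lambda=(2R^2)^{-1}$. At a space-time maximum with $t>0$ we have $|D\log\Phi|\leq\lambda R$. Using \eqref{evPhi}, \eqref{evpsi}, \eqref{F2} and $\bK\leq0$, we get
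\begin{align*}
0&\leq p\Phi\ka_n+(1+p)\lambda R\Phi-(\lambda-\lambda^2R^2)\Theta\sum_kf_k\\
&\leq\Phi\Big(c-\frac{p\lambda}{2F}\Big).
\end{align*}
So $F$ is bounded below at that point, and hence everywhere.
\end{proof}

Under Assumption \ref{assF} these two bounds keep $\ka_1$ away from zero. For the IMCF we obtain this from the following lemma, whose proof uses the gradient term in Andrews' tensor maximum principle \cite{An07}.

\begin{lemma}\label{convexity}
Under Assumption \ref{assC}, the IMCF preserves $\ka_1>\frac12$.
\end{lemma}

\begin{proof}
Put $\delta=\frac12$, $\eta=\frac14$ and $\beta=\frac1{40}$. Suppose that $\ka_1=\delta$ occurs for the first time at some point. There $\dot h^1_1\leq0$ and $h_{11;k}=0$ for all $k$. Put
\[
\mu_k=\ka_k-\delta\geq0,\qquad\mu=\sum_k\mu_k=H-n\delta,\qquad\alpha=\sum_{k\geq2}h_{1k;k}.
\]
For $s\in\R$, extend $e_1$ to a vector field $V$ with $D_1V=0$ and $D_kV=-se_k$, $k\geq2$, at our point. The function $(h-\delta g)(V,V)\geq0$ vanishes there, so its Laplacian is nonnegative, that is,
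\[
\Delta h_{11}\geq4s\alpha-2s^2\mu.
\]
By the Codazzi equation $H_{;1}=\alpha+\omega$ with $|\omega|=|\Ric(\nu,e_1)|$. This component is a sum of $n-1$ off-diagonal entries of Jacobi operators whose eigenvalues lie in an interval of length $\eta$. Hence $|\omega|\leq n\eta/2$. Taking $s=H_{;1}/H$ we find
\begin{equation}\label{conv1}
\Delta h_{11}-\frac2HH_{;1}^2\geq2n\delta s^2-4s\omega\geq-\frac{2\omega^2}{n\delta}\geq-\frac{n\eta^2}{2\delta}.
\end{equation}
For $F=H/n$ and $p=1$, equation \eqref{evh} reads
\begin{align*}
\frac{H^2}n\dot h^1_1={}&\Delta h_{11}-\frac2HH_{;1}^2+\delta\big(|h|^2+\Ric(\nu,\nu)\big)-2H\big(\delta^2+\bK(e_1,\nu)\big)\\
&+2\sum_{k\geq2}\bK(e_k,e_1)\mu_k+\sum_kE_{k1}.
\end{align*}
We insert \eqref{conv1}, the bounds $-1-\eta\leq\bK\leq-1$ and $|E_{k1}|\leq2\beta$, and $|h|^2\geq n\delta^2+2\delta\mu+\mu^2/n$. This gives
\begin{align*}
\frac{H^2}n\dot h^1_1&\geq n\delta(1-\eta-\delta^2)+\frac\delta n\mu^2-2\eta\mu-\frac{n\eta^2}{2\delta}-2n\beta\\
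&\geq n\Big(\delta(1-\eta-\delta^2)-\frac{3\eta^2}{2\delta}-2\beta\Big)=n\Big(\frac14-\frac3{16}-\frac1{20}\Big)>0,
\end{align*}
a contradiction.
\end{proof}

\begin{thm}\label{existence}
Part (i) of Theorem \ref{main} holds, and so does the existence statement in part (iv).
\end{thm}

\begin{proof}
Suppose that $T^*<\infty$ and that the flow stays in a ball. By Lemma \ref{speed}, together with Assumption \ref{assF} or Lemma \ref{convexity}, the principal curvatures stay in a compact subset of $\Gamma_+$. Then the flow can be written locally, on space-time cylinders of fixed size, as a graph with bounded $C^2$-norm. The graph function solves a uniformly parabolic equation which is convex in the second derivatives. Krylov's $C^{2,\alpha}$-estimates \cite{Kr} and the Schauder estimates bound all derivatives of $h$. By \eqref{evg} the flow converges smoothly as $t\to T^*$ and can be continued, a contradiction. Since $\max_{M_t}r$ is increasing, it tends to infinity if $T^*<\infty$. All remaining assertions follow from Lemma \ref{barriers}(i).
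\end{proof}

\section{Long time behavior}

Throughout this section Assumption \ref{assB} holds, and we consider one of the solutions given by Theorem \ref{existence}. It exists for all times. Constants may depend on $N$, $F$, $p$ and the initial data, but not on time.

\subsection*{Uniform estimates}
Applied with $\zeta=1+r^2/2$, Lemma \ref{pogorelov} gives a bound that deteriorates as the flow expands. We would like to apply it to the distance from an earlier leaf instead. For this we must know that the whole leaf has moved by a definite amount in a bounded time.

\begin{lemma}\label{nospikes}
There is $T_0$ such that $x\in\bar\Om_t$ implies $B_1(x)\subset\Om_{t+T_0}$.
\end{lemma}

\begin{proof}
Let $U(x)=\inf\{t:B_1(x)\subset\Om_t\}$. We have to bound $U-u$ from above. By \eqref{inner},
\begin{equation}\label{ULip}
U(x)\leq U(z)+c_2\,d(x,z)\qquad\forall x,z\in N.
\end{equation}
With $\sigma$ from Proposition \ref{hull}, put
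\[
\tau=c_2(\sigma+2),\qquad R=\sigma+4+c_1\tau.
\]
Fix $t_*\geq\tau$ such that $r\geq R$ on $M_t$ for all $t\geq t_*$. On the compact set $\bar\Om_{t_*}$ the function $U$ is bounded. So let $x\in M_t$ with $t>t_*$. Put
\[
Y=\bar\Om_t\setminus B_R(x),
\]
and let $Q\subset\bar\Om_t$ be the closed convex hull of $Y$. Note that $o\in Y$, and that $Y$ contains the point of $[o,x]$ at distance $R$ from $x$.

\emph{Case 1: $d(x,Q)\geq1$.} We show that $U(x)-u(x)\leq c$.

The function $\zeta=d(\cdot,Q)$ is at most $2R$ on $\bar\Om_t$. Lemma \ref{pogorelov}, applied on $[0,t]$, gives
\begin{equation}\label{capbound}
\ka_n\leq c\quad\text{on }M_t\cap\{\zeta\geq\tfrac12\}.
\end{equation}
Let $y\in M_t$ maximize $\zeta$ and let $q\in Q$ be the point nearest to $y$. Then $y\in B_R(x)$ and $1\leq d(q,y)\leq2R$. Moreover $\nu=\bD d_q$ at $y$, where $d_q=d(q,\cdot)$. By \eqref{capbound} there is $\varepsilon>0$, independent of $x$ and $t$, such that
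\[
\tfrac12\leq d_q\leq2R+1,\qquad\langle\nu,\bD d_q\rangle\geq\tfrac12
\]
on the intrinsic $\varepsilon$-ball of $M_t$ around $y$. Let $\pi$ be the radial projection of this ball to the unit sphere of $T_qN$. As $\bK\geq-b^2$, we have $|d\pi(X)|\geq c^{-1}|X|$. Lifting paths, we see that the image of $\pi$ contains the spherical cap of radius $\varepsilon/c$ around $\pi(y)$.

By convexity $\bar\Om_t$ contains all geodesics of length $\frac12$ which start at $q$ in a direction of this cap. Let $z\in[q,y]$ have distance $\frac14$ from $q$. Since $\exp_q^{-1}$ is $1$-Lipschitz, we get $B_{\varepsilon'}(z)\subset\Om_t$ for some $\varepsilon'>0$ independent of $x$ and $t$. Lemma \ref{barriers}(ii) gives $U(z)\leq t+c$. As $d(x,z)\leq3R$, the claim follows from \eqref{ULip}.

\emph{Case 2: $d(x,Q)<1$.} We show that there is a point $z$ with
\begin{equation}\label{descent}
u(z)\leq u(x)-\tau,\qquad U(x)-u(x)\leq U(z)-u(z).
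\end{equation}
By Proposition \ref{hull} there are $y\in Y$ and $z_0\in[o,y]$ with $d(x,z_0)\leq\sigma+1$. By \eqref{outer} there is $y'\in\bar\Om_{t-\tau}$ with $d(y,y')\leq1+c_1\tau$. Then
\[
d(z_0,[y,y'])\geq R-(\sigma+1)-(1+c_1\tau)=2.
\]
Since the triangle $o,y,y'$ is $1$-thin, there is $z\in[o,y']$ with $d(z,z_0)\leq1$. By convexity $z\in\bar\Om_{t-\tau}$, so $u(z)\leq t-\tau$. By \eqref{ULip}, $U(x)\leq U(z)+c_2(\sigma+2)=U(z)+\tau$. This proves \eqref{descent}.

Starting from any point and applying \eqref{descent} finitely many times, we reach either $\bar\Om_{t_*}$ or a point of Case 1, and $U-u$ does not decrease on the way. Hence $U-u$ is bounded.
\end{proof}

\begin{prop}\label{uniform}
The estimates \eqref{main1} hold. On $N\setminus\bar\Om_0$ we have $c^{-1}\leq|\bD u|\leq c$, and each derivative $\bD^mu$, $m\geq 1$, is bounded.
\end{prop}

\begin{proof}
For $t\geq T_0$ let $\zeta=d(\cdot,\bar\Om_{t-T_0})$. By \eqref{outer} we have $\zeta\leq1+c_1T_0$ on $\bar\Om_t$, and by Lemma \ref{nospikes} we have $\zeta\geq1$ on $M_t$. So Lemma \ref{pogorelov}, applied on $[0,t]$, gives $\ka_n\leq c$ on $M_t$.

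At a space-time maximum of $\Phi$ with $t>0$, \eqref{evPhi} and $\bK\leq-1$ give
\[
0\leq\sum_kf_k(\ka_k^2-1)\leq F\ka_n-1.
\]
Hence $F\geq c^{-1}$. As before, the principal curvatures stay in a compact subset of $\Gamma_+$. The manifold $N$ has bounded geometry, so the local estimates in the proof of Theorem \ref{existence} are now uniform in space and time. The statements on $u$ follow from $\bD u=\nu/\Phi$.
\end{proof}

In particular the metrics $g(t)$ have uniformly bounded geometry, and by \eqref{evg}
\begin{equation}\label{expand}
c^{-1}g\leq\dot g\leq cg,\qquad|D^m\dot g|\leq c_m.
\end{equation}

\subsection*{Decay of the local oscillation}

\begin{lemma}\label{harris}
Let $v\in C^\infty([t_0,\infty)\times M)$ satisfy
\begin{equation}\label{linear}
|\dot v-A^{ij}v_{;ij}|\leq c|Dv|+\varepsilon(t),\qquad c^{-1}g^{ij}\leq A^{ij}\leq cg^{ij},
\end{equation}
where $\varepsilon\geq0$ is nonincreasing. Let $\omega(t)$ be the largest oscillation of $v(t,\cdot)$ on a unit ball of $(M,g(t))$. Then there is $\gamma>0$ such that for large $t$
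\[
\omega(t)\leq c\big(e^{-\gamma t}+\varepsilon(t/2)\big).
\]
\end{lemma}

\begin{proof}
Fix $\xi_0\in M$ and let $d_t$ be the $g(t)$-distance from $\xi_0$. By \eqref{expand}, $d_t\leq\lambda d_{t+1}$ for some $\lambda<1$. For a small $\eta>0$ put
\[
[v]_t=\min_{m\in\R}\max_M\frac{|v(t,\cdot)-m|}{1+\eta d_t}.
\]
We shall find $\eta$ and $\theta<1$, independent of $t$ and $\xi_0$, such that
\begin{equation}\label{contract}
[v]_{t+1}\leq\theta\max\big([v]_t,\varepsilon(t)/\eta\big).
\end{equation}
This proves the lemma. Indeed, $[v]_t$ is bounded on $[t_0,t_0+1]$ independently of $\xi_0$, hence for all times by \eqref{contract}. Iterating \eqref{contract} from time $t/2$ gives the stated bound for $[v]_t$, and $\omega(t)\leq2(1+\eta)\sup_{\xi_0}[v]_t$.

After adding a constant to $v$ and scaling, it suffices to show that
\[
|v(t,\cdot)|\leq1+\eta d_t\ \text{ and }\ \varepsilon(t)\leq\eta\qquad\Longrightarrow\qquad[v]_{t+1}\leq\theta.
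\]
By bounded geometry there is a smooth function $W$ with $d_t\leq W\leq d_t+c$ and $|DW|+|D^2W|\leq c$. By \eqref{expand} these derivative bounds hold for all $g(s)$, $t\leq s\leq t+1$. Comparing $\pm v$ with $1+\eta(W+c(s-t))$ we obtain
\begin{equation}\label{lyap}
|v|\leq1+\eta(d_t+c_0)\quad\text{on }[t,t+1]\times M,
\end{equation}
where $c_0$ does not depend on $\eta$. Put $R=8c_0/(1-\lambda)$.

Replacing $v$ by $-v$ if necessary, assume $v(t+\frac12,\xi_0)\leq0$. The function $w=1+\eta(2R+c_0)-v$ satisfies \eqref{linear}, is nonnegative on $[t,t+1]\times\{d_t\leq2R\}$, and is at least $1$ at $(t+\frac12,\xi_0)$. We apply the Krylov--Safonov Harnack inequality \cite{Kr} along a chain of a bounded number of coordinate balls. It gives $\delta>0$, depending on $R$ but not on $\eta$, such that
\begin{equation}\label{harnack}
w(t+1,\cdot)\geq\delta-\eta\quad\text{on }\{d_t\leq R\}.
\end{equation}
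Now choose $\eta$ with $\eta(2R+4c_0+1)\leq\min(\delta,\frac12)$, and put $\hat v=v(t+1,\cdot)+2\eta c_0$. By \eqref{lyap},
\[
-(1-\eta c_0)-\eta\lambda d_{t+1}\leq\hat v\leq1+3\eta c_0+\eta\lambda d_{t+1}.
\]
Where $d_{t+1}\geq R$, the right hand side is at most $1-\eta c_0+\frac{1+\lambda}2\eta d_{t+1}$. Where $d_{t+1}\leq R$, we have $d_t\leq R$, and \eqref{harnack} gives
\[
\hat v\leq1+\eta(2R+3c_0+1)-\delta\leq1-\eta c_0.
\]
Thus $|\hat v|\leq\theta(1+\eta d_{t+1})$ with $\theta=\max(1-\eta c_0,\frac{1+\lambda}2)<1$.
\end{proof}

\subsection*{Asymptotics}

\begin{thm}\label{two}
Let $\tilde M_t=\partial\tilde\Om_t$ be a second solution of the same flow, with arrival time $\tilde u$. Then \eqref{main2} holds, and $\tilde u-u$ extends continuously to $N\cup\partial_\infty N$, with H\"older continuous boundary values.
\end{thm}

\begin{proof}
If $\bar\Om_0\subset\tilde\Om_s$, then $M_t$ never touches $\tilde M_{s+(1+\varepsilon)t}$ for $\varepsilon>0$. Indeed, at a first contact we would have $h\geq\tilde h$, so $\Phi\leq\tilde\Phi$, and at the same time $\Phi\geq(1+\varepsilon)\tilde\Phi$. Both flows exhaust $N$, and so
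\[
|\tilde u-u|\leq c_3.
\]

Let $x\in M_t$ with $t$ large, and let $\phi\in[0,\pi]$ be the angle between the normals $\nu$ and $\tilde\nu$ of the two leaves through $x$. We claim that $\phi\leq\pi-c^{-1}$. Let $q\in\bar\Om_{t-2c_3-T_0}$ be the point nearest to $x$. By \eqref{outer} we have $d(x,q)\leq c$, and by Lemma \ref{nospikes} the ball $B_1(q)$ is enclosed by both leaves. Seen from $x$, this ball contains all directions within a definite angle $\alpha$ of the direction of $q$. By convexity, both $-\nu$ and $-\tilde\nu$ make an angle of at most $\frac\pi2-\alpha$ with that direction. Hence $\phi\leq\pi-2\alpha$.

Put $v(t,\xi)=\tilde u(x(t,\xi))-t$. Since $\bD\tilde u=\tilde\nu/\tilde\Phi$, we have $|Dv|=\sin\phi/\tilde\Phi$, and therefore $\phi\leq c|Dv|$. Let $\hat h$ be the pullback of $\tilde h$ to $T_xM_t$ under the rotation by the angle $\phi$ which takes $\nu$ to $\tilde\nu$. By Proposition \ref{uniform},
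\begin{align*}
v_{;ij}&=\bD^2\tilde u(e_i,e_j)-\frac{\cos\phi}{\tilde\Phi}h_{ij}=\frac{\hat h_{ij}-h_{ij}}{\tilde\Phi}+O(\phi),\\
\dot v&=\frac{\Phi\cos\phi}{\tilde\Phi}-1=\frac{F(h)^{-p}-F(\hat h)^{-p}}{\tilde\Phi}+O(\phi).
\end{align*}
The eigenvalues of the segment from $h$ to $\hat h$ stay in a fixed compact subset of $\Gamma_+$. Hence
\begin{equation}\label{meanvalue}
F(h)^{-p}-F(\hat h)^{-p}=A^{ij}(\hat h_{ij}-h_{ij})
\end{equation}
with $c^{-1}g^{ij}\leq A^{ij}\leq cg^{ij}$. So $v$ satisfies \eqref{linear} with $\varepsilon=0$, and $\omega(t)\leq ce^{-\gamma t}$.

All derivatives of $v$ are bounded. By interpolation, $|Dv|+|D^2v|\leq ce^{-\gamma t}$ with a smaller $\gamma$, and then $|\dot v|\leq ce^{-\gamma t}$ by \eqref{linear}. The tangential and normal parts of $\bD(\tilde u-u)$ are $Dv$ and $\dot v/\Phi$. Since $r\leq c(1+u)$, this gives \eqref{main2} for $m=1$. The case $m>1$ follows by interpolation, after halving $\gamma$.

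Finally let $[x,y]$ be a segment far from $o$, and let $z$ be its point nearest to $o$. Since $\bK\leq-1$, a point of the segment at distance $s$ from $z$ has $\cosh r\geq\cosh r(z)\cosh s$, so $r\geq r(z)+s-\log4$. Integrating \eqref{main2} along the segment, we find that $f=\tilde u-u$ satisfies
\[
|f(x)-f(y)|\leq ce^{-\gamma\,d(o,[x,y])}.
\]
Hence $f$ extends continuously to $\partial_\infty N$, and the boundary values are H\"older continuous with respect to any visual metric.
\end{proof}

It remains to prove part (iii).

\begin{thm}\label{umbilic}
Let $a>0$. Then $|h-ag|\to0$ uniformly as $t\to\infty$ if and only if $\bK\to-a^2$ uniformly as $r\to\infty$.
\end{thm}

\begin{proof}
Suppose that $\bK\to-a^2$. The Riccati equation along radial geodesics gives $\bD^2r-a(\bar g-dr\otimes dr)\to0$ uniformly. Put $v=r-a^{-p}t$ on $M_t$, and let $\phi$ be the angle between $\nu$ and $\bD r$. By convexity $\phi\leq\frac\pi2$, so $\phi\leq\frac\pi2|Dv|$. As in the previous proof,
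\begin{equation}\label{umb1}
v_{;ij}=ag_{ij}-h_{ij}+O(\phi)+o(1),\qquad\dot v=F(h)^{-p}-F(ag)^{-p}+O(\phi).
\end{equation}
By \eqref{meanvalue} with $\hat h=ag$, the function $v$ satisfies \eqref{linear} with $\varepsilon(t)\to0$. Lemma \ref{harris} gives $\omega(t)\to0$. As $D^2v$ is bounded, $Dv\to0$ uniformly. Integrating the first equation in \eqref{umb1} along a unit speed geodesic $\alpha$ of $M_t$, we obtain
\[
\frac1\ell\int_0^\ell\big(a-h(\alpha',\alpha')\big)\,ds\to0
\]
for each fixed $\ell>0$, uniformly in $\alpha$. The integrand is uniformly Lipschitz by \eqref{main1}. Letting $\ell\to0$ we conclude that $|h-ag|\to0$.

Conversely suppose that $|h-ag|\to0$. All space and time derivatives of $h^j_i$ are bounded, so by interpolation they all tend to zero, and so do those of $\Phi$. The second equation in \eqref{evg} gives $\bar R^j_i\to-a^2\delta^j_i$. The Codazzi equation gives $\Rm(\nu,e_i,e_j,e_k)\to0$. The first equation in \eqref{evg} reads $\dot g=2a^{1-p}g+E$, where $E\to0$ in $C^2$. Hence the intrinsic curvature tensor of $M_t$, which is bounded, satisfies
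\[
\frac d{dt}|\mathrm{Rm}|^2\leq-4a^{1-p}|\mathrm{Rm}|^2+o(1),
\]
and it tends to zero. By the Gauss equation the tangential components of $\Rm$ converge to those of constant curvature $-a^2$. We have now accounted for all components of $\Rm$, and the $M_t$ foliate $N\setminus\Om_0$.
\end{proof}

Theorem \ref{existence}, Lemma \ref{convexity}, Proposition \ref{uniform} and Theorems \ref{two} and \ref{umbilic} together prove Theorem \ref{main}.

\section{Concluding remarks}

The condition $F=0$ on $\partial\Gamma_+$ and Assumption \ref{assC} were used for one purpose only, namely to keep $\ka_1$ away from zero. The upper bound for the curvature and the lower bound for $F$ hold without them. In particular, in any Cartan--Hadamard manifold the IMCF of a strictly convex hypersurface can be continued as long as it remains strictly convex. Under Assumption \ref{assB}, parts (ii) and (iii) of Theorem \ref{main} apply to every solution of the IMCF whose principal curvatures have a positive lower bound.

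We have not tried to optimize the constants in Assumption \ref{assC}. We do not know whether the weak IMCF of an arbitrary bounded set becomes smooth under this assumption, or whether it can jump at arbitrarily late times on the universal cover of a closed negatively curved manifold.

Finally, \eqref{main2} shows that under Assumption \ref{assB} the geometry of the late leaves is determined by $N$, $F$ and $p$ alone. This resembles the theorem of Anderson and Schoen \cite{AS}, by which the quotient of two Green's functions extends H\"older continuously to the ideal boundary. It would be interesting to know for which cocompact $N$ the leaves stay within bounded distance of geodesic spheres. By Theorem \ref{two} this is the case in the rank one symmetric spaces.

\end{document}
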